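\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}_r}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}

\begin{document}
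\title{The Smallest Singular Value Controls the Error of Dynamical Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust error bounds for dynamical low-rank approximation assume that the normal component of the vector field is small. We remove this assumption for the unmodified projected differential equation. If the initial value is perturbed once at random, then with high probability the error is controlled by the smallest singular value that the approximation retains. The bound is linear in this singular value for linear autonomous and for analytic vector fields. For $C^p$ vector fields it has exponent $p/(p+1)$, which we show to be optimal. The constants are polynomial in the matrix dimensions and in the logarithm of the perturbation size. We deduce a priori bounds in which the normal component is replaced by the defect of a single low-rank curve, whose rank may change in time. The proof combines a volume estimate, an instability of the projected flow, and a virial identity.
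\end{abstract}

\section{Introduction}

Dynamical low-rank approximation \cite{KL07} replaces a large matrix differential equation
\begin{equation}\label{eq:full}
 \dot A(t)=F(t,A(t)),\qquad 0\le t\le T,
\end{equation}
by its projection onto the manifold $\M$ of $m\times n$ matrices of rank $r$,
\begin{equation}\label{eq:dlra}
 \dot Y(t)=P_r(Y(t))F(t,Y(t)),\qquad Y(0)=Y_0 .
\end{equation}
Here $P_r(Y)$ is the orthogonal projector onto the tangent space at $Y$. If $U$ and $V$ are orthonormal bases of the column and row spaces of $Y$, the discarded \emph{normal component} is
\[
 N=(I-P_r(Y))F(t,Y)=(I-UU^*)F(t,Y)(I-VV^*).
\]
We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm, $\sigma_r$ for the $r$th singular value, and $\delta=\|Y_0-A(0)\|$.

The time discretization of \eqref{eq:dlra} is by now well understood. Kieri, Lubich, and Walach \cite{KLW16} proved a first-order error bound, independent of small singular values, for the projector-splitting integrator \cite{LO14}. Zhang and Hu \cite{ZH26} obtained high order with $K$-$L$ Runge--Kutta methods, whose approximations $Y_k$ satisfy
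\begin{equation}\label{eq:robust}
 \max_k\|Y_k-A(t_k)\|\le C(\delta+\eps_r+h^p).
\end{equation}
The term $\eps_r$, however, is a hypothesis. It is assumed to bound the normal component at all matrices of rank at most $r$. So defined, it does not decrease with $r$, and it is of order one whenever $F$ can raise the rank at a speed of order one.

In computations one uses a different criterion: the rank is accepted when the smallest retained singular value $\sigma_r(Y(t))$ stays small \cite{BJWM00,HNS23}. This criterion can fail completely. For
\begin{equation}\label{eq:bad}
 F\equiv e_{r+1}e_{r+1}^*,\qquad Y_0=A(0)=s\diag(I_r,0),
\end{equation}
the solution of \eqref{eq:dlra} is stationary, and its error is $T$ however small $s$ is. Failures of this kind are well known; see \cite[Remark~7.2]{B23} and \cite[Example~1]{LCK25}.

The stationary solution in \eqref{eq:bad} is unstable, with rate $\|N\|_2/\sigma_r$. We show that this instability rules out such failures for every smooth $F$, apart from a very small set of initial values. Let $Y_0$ be drawn uniformly from the rank-$r$ matrices within distance $\rho$ of a given matrix of rank at most $r$, and put $s=\max_t\sigma_r(Y(t))$. Our main result (Theorem~\ref{thm:global}) states that, with probability at least $1-\theta$,
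\begin{equation}\label{eq:main-intro}
 \max_t\|Y(t)-A(t)\|\le e^{\gamma T}\bigl(\delta+K's\bigr)
\end{equation}
if $F$ is linear and autonomous, or analytic. Here $\gamma$ is a one-sided Lipschitz constant. The factor $K'$ is polynomial in $m+n$, $T$, $\log(1/(\rho\theta))$, and a regularity constant of $F$. For $F$ of class $C^p$, the same holds with $s^{p/(p+1)}$ in place of $s$. We assume nothing about the normal component, and no lower bound or gap for the singular values. The exponent $p/(p+1)$ is optimal, and a polynomial dependence on the dimension is unavoidable (Proposition~\ref{prop:sharp}).

The bound \eqref{eq:main-intro} is a posteriori. Theorem~\ref{thm:apriori} turns it into an a priori bound in which $\eps_r$ is replaced by the defect of one curve of rank less than $r$. Singular values of this curve may emerge from zero or vanish. In particular, if $F$ is analytic and the exact solution has rank less than $r$, the error is $O(\rho)$ up to logarithms, even when $\eps_r$ is of order one.

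Two limitations should be stated at the outset. The polynomial $K'$ has high degree, so the results are asymptotic statements in the sense of smoothed analysis \cite{ST04}. Moreover, they concern the flow \eqref{eq:dlra}. They pass to the $K$-$L$ methods as $h\to0$ (Corollary~\ref{cor:kl}), but we do not prove a bound that is uniform in $h$.

{\bf Related work.} The quasi-optimality bounds in \cite{KL07,CL10,FL18} require lower bounds on singular values or on their gaps. The robust bounds in \cite{KLW16,ZH26,HKS26,Z26} require a small normal component. Randomized Runge--Kutta methods \cite{LCK25}, iterative thresholding \cite{BDS25}, and rank-controlled step truncation \cite{DSZ26} avoid that assumption by abandoning the tangent-space projection. The fast rotation of weakly occupied directions is familiar in quantum dynamics \cite{M15,HBB16}. Its linearization is the Weingarten map of $\M$, whose eigenvalues were computed by Feppon and Lermusiaux \cite{FL18}. Our volume estimate rests on the minimality of $\M$ \cite{BCH20,K20}, and we use it as Liouville's theorem is used to exclude collisions in celestial mechanics \cite{S71}.

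{\bf Paper organization.} Section~\ref{sec:flow} fixes the assumptions and studies the volume on $\M$. Section~\ref{sec:local} bounds the normal component on short time intervals, and Section~\ref{sec:global} derives the global error bound. Section~\ref{sec:apriori} contains the a priori estimates, Section~\ref{sec:sharp} proves sharpness, and Section~\ref{sec:conclusion} lists open questions.

\section{The projected flow}\label{sec:flow}

In this section we state the assumptions, rewrite \eqref{eq:dlra} in Hermitian form, and show that the flow compresses volume at a rate independent of the singular values.

\subsection{Standing assumptions}

Let $\K=\R$ or $\mathbb C$. We regard $\K^{m\times n}$ as a real space with inner product $\langle X,\wt X\rangle=\operatorname{Re}\tr(X^*\wt X)$. Let $1\le r<\min(m,n)$ and $q=m+n$. The real dimension $d$ of $\M$ satisfies $d\le q^2$. We write $\vol$ for the $d$-dimensional Hausdorff outer measure, and $C,c$ for positive absolute constants.

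\begin{enumerate}
\item For an integer $p\ge1$, the function $F$ is of class $C^{\max(p,2)}$ on $[0,T]\times\K^{m\times n}$. For some $\gamma\ge0$ and all $t,X,\wt X$,
\[
 \langle F(t,X)-F(t,\wt X),X-\wt X\rangle\le\gamma\|X-\wt X\|^2 .
\]
\item For a matrix $Y_*$ of rank at most $r$ and some $\rho>0$, the initial value $Y_0$ is uniformly distributed, with respect to $\vol$, on
\[
 \U:=\{Y\in\M:\|Y-Y_*\|\le\rho\}.
\]
\end{enumerate}

The remaining constants are definitions. Choose
\[
 R\ge e^{\gamma T}\Bigl(\max\{\|A(0)\|,\|Y_*\|+\rho\}+\int_0^T\|F(t,0)\|\,dt\Bigr),
 \qquad \B:=\{X:\|X\|\le R\}.
\]
Solutions of both \eqref{eq:full} and \eqref{eq:dlra} satisfy $\frac12\frac d{dt}\|X\|^2=\langle X,F(t,X)\rangle$. Hence $A$, $Y$, and every solution of \eqref{eq:full} started on the trajectory of $Y$ remain in $\B$.

Set $F_0=F$ and $F_{j+1}=\partial_tF_j+DF_j[F]$, where $D$ is the derivative in $X$. Thus $A^{(j+1)}=F_j(t,A)$ along solutions of \eqref{eq:full}. Choose $L\ge1/T$ and $M_p>0$ such that, on $[0,T]\times\B$,
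\begin{equation}\label{eq:constants}
 \|F\|\le LR,\qquad \|DF\|_{\rm op}\le L,\qquad \|DF_1\|_{\rm op}\le L^2,\qquad \|F_p\|\le M_p .
\end{equation}
We say that $F$ is of \emph{analytic type} if it is smooth and $M_p=p!\,L^{p+1}R$ is admissible for every $p$. This holds for linear autonomous $F$. By Cauchy's estimates, it also holds for every real-analytic $F$ once $L$ is large enough.

Finally, fix $0<\theta<1$ and define
\begin{equation}\label{eq:Lambda}
 \Lambda:=c_0q^2\Bigl(LT+\log\frac{qR}{\rho\theta}\Bigr),\qquad \sigma_*:=Re^{-2\Lambda},
\end{equation}
where $c_0\ge1$ is a sufficiently large absolute constant. Note that $d\le q^2\le\Lambda$.

\subsection{The Hermitian form}

A bold letter denotes the Hermitian dilation $\mathbf X=\bigl(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\bigr)$. Its nonzero eigenvalues are plus and minus the nonzero singular values of $X$, and $\|\mathbf X\|=\sqrt2\|X\|$. Along a solution of \eqref{eq:dlra}, put
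\[
 G=F(t,Y),\quad Z=\bY^+,\quad Q=I-\bY Z,\quad
 \sigma=\sigma_r(Y),\quad \nu=\|N\|_2,\quad \lambda=\nu/\sigma .
\]
Then $Q=\diag(I-UU^*,I-VV^*)$, $\|Z\|_2=1/\sigma$, and
\begin{equation}\label{eq:herm}
 \dot\bY=\bG-\bN,\qquad \bN=Q\bG Q .
\end{equation}
Since $Z\bN=\bN Z=0$, the formulas for the derivative of the pseudoinverse \cite{GP73} give
\begin{equation}\label{eq:QZ}
 \dot Q=-Z\bG Q-Q\bG Z,\qquad \dot Z=-Z\bG Z+Z^2\bG Q+Q\bG Z^2 .
\end{equation}

\begin{lemma}\label{lem:diff}
Let $Y$ and $\wt Y$ solve \eqref{eq:dlra} in $\B$, and let $\Delta=Y-\wt Y$. Then
\[
 \dot\bD=\wt Z\bD\bN+\wt\bN\bD Z+\mathcal R,\qquad
 \|\mathcal R\|\le\bigl(L+\|\dot Q\|_2+\|\dot{\wt Q}\|_2\bigr)\|\bD\| .
\]
\end{lemma}

\begin{proof}
As in \cite{W73}, we have $\wt Q-Q=\wt Q\bY Z-\wt Z\wt\bY Q=\wt Q\bD Z+\wt Z\bD Q$. Insert this into
\[
 \wt\bN-\bN=(\wt Q-Q)\bG Q-\wt Q(\bG-\wt\bG)Q+\wt Q\wt\bG(\wt Q-Q).
\]
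This gives the stated identity with
\begin{equation}\label{eq:remainder}
 \mathcal R=(\bG-\wt\bG)-\wt Q(\bG-\wt\bG)Q+\wt Q\bD(Z\bG Q)+(\wt Q\wt\bG\wt Z)\bD Q .
\end{equation}
The map $X\mapsto\wt QXQ$ is an orthogonal projection, so the first two terms together have norm at most $L\|\bD\|$. For the last two, use $Z\bG Q=-\dot QQ$ and $\wt Q\wt\bG\wt Z=-\wt Q\dot{\wt Q}$.
\end{proof}

\subsection{Volume estimates}

\begin{lemma}\label{lem:liouville}
For $E\subset\M$ and $t\in[0,T]$, the set of $Y_0\in\U$ whose solution exists up to time $t$ and satisfies $Y(t)\in E$ has volume at most $e^{dLT}\vol(E)$.
\end{lemma}

\begin{proof}
Complete the singular vectors of $Y\in\M\cap\B$ to orthonormal bases $(u_j)$ and $(v_k)$. The matrices $u_jv_k^*$ with $\min(j,k)\le r$, together with $\ii u_jv_k^*$ if $\K=\mathbb C$, form an orthonormal basis of the tangent space. For each basis element $e$, the line $Y+xe$ lies in $\M$ for small $x\in\R$. Hence $e$ is orthogonal to the normal component along this line, and $\langle e,DN[e]\rangle=0$. The divergence of $P_rF=F-N$ on $\M$ therefore equals $\sum_e\langle e,DF[e]\rangle$, which is at most $dL$ in modulus. Liouville's formula gives the claim.
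\end{proof}

\begin{lemma}\label{lem:graph}
Let $E\subset\M$, and suppose that $\|Q-\wt Q\|_2\le\frac18$ for all $Y,\wt Y\in E$. Let $\Pi=P_r(Y^0)$ for some $Y^0\in E$. Then
\[
 \|(I-\Pi)(Y-\wt Y)\|\le\tfrac14\|Y-\wt Y\|\quad(Y,\wt Y\in E),
 \qquad \vol(E)\le2^d\vol(\Pi E).
\]
\end{lemma}

\begin{proof}
Since $Q\bD\wt Q=0$, we have $Q^0\bD Q^0=(Q^0-Q)\bD Q^0+Q\bD(Q^0-\wt Q)$. This proves the first bound. It follows that $\Pi|_E$ has a $2$-Lipschitz inverse, which proves the second.
\end{proof}

We use the standard fact that, for $0<\kappa\le1$, the spectral-norm unit ball of Hermitian $q\times q$ matrices splits into at most $(5/\kappa)^{q^2}$ sets of diameter at most $\kappa$. With Lemma~\ref{lem:graph}, this shows that $\vol(\U)<\infty$.

\begin{lemma}\label{lem:floor}
We have $\vol(\U)\ge(\rho/q^2)^d$. Outside a subset of $\U$ of volume at most $\frac12R^de^{-\Lambda}$, the solution of \eqref{eq:dlra} exists on $[0,T]$ and satisfies $\sigma\ge\sigma_*$.
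\end{lemma}

\begin{proof}
Put $\rho'=\rho/(8\sqrt r)$ and add $4\rho'$ to the first $r$ singular values of $Y_*$. In its singular bases, the result is $\diag(S,0)$ with $\sigma_r(S)\ge4\rho'$, and its distance from $Y_*$ is $\rho/2$. The matrices
\[
 \begin{pmatrix}S+X_1&X_2\\X_3&X_3(S+X_1)^{-1}X_2\end{pmatrix},
 \qquad \|(X_1,X_2,X_3)\|\le\rho',
\]
therefore lie in $\U$. Their projection onto the tangent space at $\diag(S,0)$ contains a cube of side $2\rho'/\sqrt d\ge\rho/q^2$. This proves the first claim.

Next we show that, for $s>0$,
\begin{equation}\label{eq:thin}
 \vol\{Y\in\M\cap\B:\sigma_r(Y)\le s\}\le C^{q^2}R^d(s/R)^2 .
\end{equation}
Split this set into at most $40^{q^2}$ sets $E$ as in Lemma~\ref{lem:graph}. Let $U^0$ be the column basis of $Y^0\in E$. Among orthonormal coordinates of $\Pi Y$ are the entries of the $r\times n$ matrix $(U^0)^*Y$, whose $r$th singular value is at most $s$. One of its rows is thus within $\sqrt r\,s$ of the span of the other rows. This span has real codimension at least $n-r+1\ge2$. Fubini's theorem gives $\vol(\Pi E)\le r(2R)^{d-2}(2\sqrt r\,s)^2$, and \eqref{eq:thin} follows.

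A solution can cease to exist only if $\sigma\to0$. Suppose that $\sigma\le\sigma_*$ at some time. Since $\|\dot Y\|\le LR$, we then have $\sigma\le2\sigma_*$ at the preceding point of the time grid with spacing $\sigma_*/(LR)$. This grid has at most $2LTe^{2\Lambda}$ points. By Lemma~\ref{lem:liouville} and \eqref{eq:thin}, the corresponding initial values have volume at most $8LTe^{dLT}C^{q^2}R^de^{-2\Lambda}$. This is at most $\frac12R^de^{-\Lambda}$ for large $c_0$.
\end{proof}

\section{Instability and the local error}\label{sec:local}

We first show that, for most initial values, the ratio $\lambda=\nu/\sigma$ cannot remain large unless the geometry of the solution changes quickly. We then bound the speed of this change by a virial identity.

\subsection{Escape from slow intervals}

Where $\nu>0$, define
\[
 w:=L+\|\dot Q\|_2+\sigma\|\dot Z\|_2+\|\dot\bN\|_2/\nu .
\]
Let $\kappa=c_1/d$, where $c_1\le\frac18$ is a small absolute constant, fixed below and independent of $c_0$. A closed interval $\I$ on which $\nu>0$ is \emph{slow} if $\int_\I w\,dt\le\kappa$. Almost everywhere,
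\begin{equation}\label{eq:logs}
 |(\log\sigma)'|+|(\log\nu)'|\le w .
\end{equation}
On a slow interval, $\sigma$, $\nu$, and $\lambda$ therefore vary by a factor of at most $e^\kappa\le2$. The matrices $Z$ and $\bN$ vary by at most $2\kappa$ relative to their spectral norms.

We call $Y_0\in\U$ \emph{regular} if its solution exists on $[0,T]$, satisfies $\sigma\ge\sigma_*$, and obeys
\begin{equation}\label{eq:regular}
 \int_\I\lambda\,dt\le64\Lambda\qquad\text{for every slow interval }\I .
\end{equation}
This notion does not depend on $p$. The next proposition is the only probabilistic step in the paper.

\begin{proposition}\label{prop:regular}
The initial value $Y_0$ is regular with probability at least $1-\theta$.
\end{proposition}

\begin{proof}
We consider only solutions that start in $\U$ and satisfy $\sigma\ge\sigma_*$ on $[0,T]$.

\emph{Reduction to finitely many classes.}
Suppose that \eqref{eq:regular} fails on a slow interval, and let $\lambda_-$ be the minimum of $\lambda$ there. The interval has length at least $32\Lambda/\lambda_-$. Choose $\tau=2^{-j}T$ with $8\Lambda\le\tau\lambda_-<16\Lambda$. The interval then contains a dyadic subinterval $\I=[t_0,t_0+\tau]$ of $[0,T]$, and
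\begin{equation}\label{eq:trapped}
 \I\text{ is slow},\qquad 8\Lambda\le\tau\lambda(t_0)\le32\Lambda .
\end{equation}
Since $\lambda\le Le^{2\Lambda}$, at most $2LTe^{2\Lambda}$ dyadic intervals can occur.

Fix one of them and consider the values $Y(t_0)$ of all solutions satisfying \eqref{eq:trapped}. Split them into classes on which each of $Q$, $\sigma Z$, $\bN/\nu$, $\log\sigma$, and $\log\lambda$ varies by at most $\kappa$, with the spectral norm used for matrices. The number of classes is at most
\[
 n_{\rm cl}:=(5/\kappa)^{3q^2}(1+2\Lambda/\kappa)(1+2/\kappa).
\]

\emph{The frozen operator.}
Fix a class $E$ and a point $Y^0\in E$. A superscript $0$ marks quantities evaluated at $(t_0,Y^0)$. Define a real-linear operator $\cH$ on $\K^{m\times n}$ by letting the dilation of $\cH\Delta$ be $Z^0\bD\bN^0+\bN^0\bD Z^0$. It is self-adjoint and vanishes on the normal space at $Y^0$, so it has at most $d$ nonzero eigenvalues.

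Let $(u,v)$ be a singular pair of $Y^0$ for $\sigma^0$, and let $(a,b)$ be one of $N^0$ for $\nu^0$. Direct multiplication shows that the tangent vector $e=av^*+ub^*$ satisfies $\cH e=\lambda^0e$. Consequently $(\lambda^0/2,\lambda^0)$ contains an interval $(\alpha-\beta,\alpha+\beta)$ free of eigenvalues, with $\beta=\lambda^0/(4d)$. Let $\Pi_-$ and $\Pi_+$ be the spectral projectors of $\cH$ below and above $\alpha$.

\emph{Two solutions in one class.}
Let $Y(t_0),\wt Y(t_0)\in E$. On $\I$, both solutions satisfy $\|Z-Z^0\|_2\le C\kappa/\sigma^0$ and $\|\bN-\bN^0\|_2\le C\kappa\nu^0$. By Lemma~\ref{lem:diff}, the function $\xi(t)=e^{-\alpha(t-t_0)}(Y-\wt Y)(t)$ satisfies
\[
 \dot\xi=(\cH-\alpha)\xi+f,\qquad \|f\|\le(C\kappa\lambda^0+w+\wt w)\|\xi\| .
\]
Following Perron's method, integrate $\Pi_-\xi$ forward from $t_0$ and $\Pi_+\xi$ backward from $t_0+\tau$. This gives
\[
 \|\xi(t)\|\le\|\Pi_-\xi(t_0)\|+\|\xi(t_0+\tau)\|+\int_\I e^{-\beta|t-t'|}\|f(t')\|\,dt' .
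\]
The integral is at most $(8C\kappa d+2\kappa)\max_\I\|\xi\|$. We fix $c_1$ so that this factor is at most $\frac12$. Since $\alpha\tau\ge4\Lambda$, the difference $\Delta=Y(t_0)-\wt Y(t_0)$ satisfies
\[
 \|\Delta\|\le2\|\Pi_-\Delta\|+4Re^{-4\Lambda}.
\]
Let $\Pi=P_r(Y^0)$, and let $\Pi'$ project onto the orthogonal complement of $e$ in the tangent space. Since $\Pi_-e=0$, Lemma~\ref{lem:graph} gives $\|\Pi_-\Delta\|\le\|\Pi'\Delta\|+\frac14\|\Delta\|$. Hence
\begin{equation}\label{eq:slab}
 \|\Delta\|\le4\|\Pi'\Delta\|+8Re^{-4\Lambda}.
\end{equation}

\emph{Volume.}
By \eqref{eq:slab}, every line parallel to $e$ meets the closure of $\Pi E$ in a set of diameter at most $8Re^{-4\Lambda}$. Fubini's theorem and Lemma~\ref{lem:graph} give $\vol(E)\le4^{d+1}R^de^{-4\Lambda}$. Apply Lemma~\ref{lem:liouville} and sum over classes and dyadic intervals. The initial values that violate \eqref{eq:regular} have volume at most
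\[
 2LTe^{2\Lambda}\,n_{\rm cl}\,e^{dLT}\,4^{d+1}R^de^{-4\Lambda}\le\tfrac12R^de^{-\Lambda}
\]
for large $c_0$, because $\log n_{\rm cl}\le Cq^2\log q+\log\Lambda$. By Lemma~\ref{lem:floor}, the probability that $Y_0$ is not regular is at most $(q^2R/\rho)^de^{-\Lambda}\le\theta$.
\end{proof}

\begin{corollary}\label{cor:weighted}
If $Y_0$ is regular, then on every closed interval $\I\subset[0,T]$,
\begin{equation}\label{eq:weighted}
 \int_\I\frac{\nu^2}{\sigma}\,dt\le C\Lambda^2\Bigl(\max_\I\nu+
 \int_\I\bigl[\nu(L+\|\dot Q\|_2+\sigma\|\dot Z\|_2)+\|\dot\bN\|_2\bigr]dt\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:logs}, the integral of $w$ diverges at any endpoint of a component of $\{t\in\I:\nu>0\}$ where $\nu=0$. This set can therefore be split into countably many slow intervals $\I'$, all but at most one of which satisfy $\int_{\I'}w=\kappa$. By \eqref{eq:regular}, $\int_{\I'}\nu^2/\sigma\le64\Lambda\max_{\I'}\nu$. If $\int_{\I'}w=\kappa$, then $\max_{\I'}\nu\le(2/\kappa)\int_{\I'}\nu w$. Sum over $\I'$ and use $1/\kappa\le C\Lambda$.
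\end{proof}

\subsection{The local error}

To bound the right-hand side of \eqref{eq:weighted}, we filter out the large singular values with a resolvent. The following lemma, proved in Appendix~\ref{app:partition}, shows that such a filter varies slowly along a polynomial curve.

\begin{lemma}\label{lem:partition}
Let $W(t)\in\K^{m\times n}$ be a polynomial of degree at most $p$, let $\mu,\eps>0$, and set $\Theta_W=(I+\ii\mathbf W/\mu)^{-1}$. An interval of length $\tau$ can be split into a set of measure at most $2pq\eps$ and at most $C(pq)^2\log(2+\tau/\eps)$ intervals $\I$, on each of which
\[
 \|\dot\Theta_W\|_2\le|\I|^{-1},\qquad \|\ddot\Theta_W\|_2\le|\I|^{-2}.
\]
\end{lemma}

\begin{theorem}\label{thm:local}
Let $Y_0$ be regular, and let $\J\subset[0,T]$ be a closed interval of length $\tau\le1/L$. Then
\begin{equation}\label{eq:local}
 \int_\J\|N\|\,dt\le K\max_\J\sigma_r(Y)+\frac{M_p\tau^{p+1}}{(p-1)!},
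 \qquad K:=Cp^6\Lambda^{11}.
\end{equation}
If $F$ is of analytic type and $\tau\le1/(2L)$, then
\begin{equation}\label{eq:local-analytic}
 \int_\J\|N\|\,dt\le C\Lambda^{17}\max_\J\sigma_r(Y).
\end{equation}
\end{theorem}

\begin{proof}
Set
\[
 e_\J:=\int_\J\|N\|\,dt,\qquad s:=\max_\J\sigma,\qquad
 \eta:=\frac{M_p\tau^{p+1}}{(p-1)!},\qquad \mu:=e_\J+s+\eta .
\]
Since $e_\J\le\tau LR\le R$, we may assume $\eta\le R$. Then $\sigma_*\le\sigma\le\mu\le3R$ on $\J$.

\emph{A comparison polynomial.}
Let $\wt A$ solve \eqref{eq:full} and agree with $Y$ at the left endpoint of $\J$. Let $W$ be its Taylor polynomial of degree $p$ at that point. On $\J$ we have $\|\wt A^{(j)}-W^{(j)}\|\le\eta/\tau^j$ for $j=0,1,2$, and Gronwall's inequality gives $\|Y-\wt A\|\le3e_\J$. Put $E=Y-W$ and $g=G-\dot W$. Since $\dot G=F_1(t,Y)-DF[N]$, the bounds \eqref{eq:constants} yield
\begin{equation}\label{eq:Eg}
 \|E\|\le3\mu,\qquad \|g\|\le\frac{3\mu}\tau,\qquad
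 \dot E=g-N,\qquad \|\dot g\|\le\frac{3\mu}{\tau^2}+\frac{\|N\|}\tau .
\end{equation}
Apply Lemma~\ref{lem:partition} to $\J$ with $\eps=\mu/(8pqLR)$. The exceptional set contributes at most $\mu/4$ to $e_\J$. Since $\tau/\eps\le8pqe^{2\Lambda}$, there are at most $Cp^3\Lambda^2$ intervals. Fix one of them, $\I$, and let $\ell\le\tau$ be its length.

\emph{The filtered vector field.}
Define
\[
 \Theta:=(I+\ii\bY/\mu)^{-1},\qquad H:=\Theta\bG\Theta .
\]
Both $\Theta$ and $\Theta_W$ have spectral norm at most one. Since $\Theta Q=Q\Theta=Q$, we have $\bN=QHQ$. The resolvent identity gives
\[
 \Theta=(I-\ii\Theta\mathbf E/\mu)\Theta_W=\Theta_W(I-\ii\mathbf E\Theta/\mu),
\]
and differentiation gives $\Theta_W\dot{\mathbf W}\Theta_W=\ii\mu\dot\Theta_W$. Therefore
\begin{equation}\label{eq:H}
 H=\ii\mu\,(I-\ii\Theta\mathbf E/\mu)\,\dot\Theta_W\,(I-\ii\mathbf E\Theta/\mu)+\Theta\mathbf g\Theta .
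\end{equation}
By \eqref{eq:Eg}, $\nu\le\|H\|_2\le C\mu/\ell$ on $\I$. It follows that $\dot\Theta=-\ii(H-\bN)/\mu$ has spectral norm at most $C/\ell$. It also follows that $\|\dot E\|_2\le C\mu/\ell$ and $\|\dot g\|\le C\sqrt q\,\mu/\ell^2$. Differentiating \eqref{eq:H}, we obtain
\begin{equation}\label{eq:Hbounds}
 \nu\le\|H\|_2\le C\mu/\ell,\qquad \|\dot H\|_2\le C\sqrt q\,\mu/\ell^2
 \qquad\text{on }\I .
\end{equation}

\emph{The virial identity.}
At each time, take matrix entries in an orthonormal eigenbasis of $\bY$, with eigenvalues $y_j$. Then
\[
 H_{jk}=\frac{\bG_{jk}}{(1+\ii y_j/\mu)(1+\ii y_k/\mu)},\qquad |H_{jk}|=|H_{kj}| .
\]
Let $m_{jk}=\max(|y_j|,|y_k|)$, and let $\sum'$ denote summation over the pairs with $m_{jk}>0$. By \eqref{eq:herm}, $\dot\bY_{jk}=\bG_{jk}$ for these pairs, and $\dot\bY_{jk}=0$ for all others. Define
\[
 \D:=\sum{}'\,|H_{jk}|^2\Bigl(\frac1{m_{jk}}+\frac1\mu\Bigr).
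\]
Choose a smooth odd function $\phi$ on $\R$ with
\[
 \phi(y)=1+\log(1+\mu/\sigma_*)-\log(1+\mu/y)\qquad(y\ge\sigma_*),
\]
and set $\Psi=\phi(\bY)$. Since $1\le\phi\le C\Lambda$ on $[\sigma_*,\infty)$, we have $\|\Psi\|_2\le C\Lambda$. The Daleckii--Krein formula \cite[Theorem~V.3.3]{Bh97} states that $\dot\Psi_{jk}=\phi[y_j,y_k]\dot\bY_{jk}$, where $\phi[\cdot,\cdot]$ is the divided difference. Moreover,
\[
 \bG_{jk}H_{kj}=|H_{jk}|^2(1-\ii y_j/\mu)(1-\ii y_k/\mu).
\]
Hence
\begin{equation}\label{eq:virial}
 \operatorname{Re}\tr(\dot\Psi H)=\sum{}'\,\phi[y_j,y_k]\Bigl(1-\frac{y_jy_k}{\mu^2}\Bigr)|H_{jk}|^2 .
\end{equation}
If $y_jy_k\le0$, then $\phi[y_j,y_k]\ge1/m_{jk}$ and the factor in parentheses is at least one. If $y_jy_k>0$, concavity gives
\[
 \phi[y_j,y_k]\ge\phi'(m_{jk})\ge\frac1{m_{jk}}-\frac1\mu .
\]
In this case $y_jy_k\phi[y_j,y_k]$ is a divided difference of $x\mapsto\log(1+\mu x)$ at the points $1/|y_j|$ and $1/|y_k|$, so it is at most $\mu$. In both cases the coefficient of $|H_{jk}|^2$ in \eqref{eq:virial} is at least $1/m_{jk}-2/\mu$. Thus
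\[
 \D\le\frac d{dt}\operatorname{Re}\tr(\Psi H)-\operatorname{Re}\tr(\Psi\dot H)+\frac3\mu\|H\|^2 .
\]
Integrating and using \eqref{eq:Hbounds}, we find
\begin{equation}\label{eq:D}
 \int_\I\D\,dt\le Cq^{3/2}\Lambda\,\mu/\ell\le C\Lambda^2\mu/\ell .
\end{equation}

\emph{The speed of the geometry.}
For $y_j\ne0$, let $z_j=|1/y_j+\ii/\mu|$. Then $z_j\le1/|y_j|+1/\mu\le2/\sigma$. The entries of $Z\bG Q$ have modulus $z_j|H_{jk}|$ for $y_j\ne0=y_k$. Those of $Z\bG Z$ have modulus $z_jz_k|H_{jk}|$ for $y_jy_k\ne0$. All other entries vanish. Hence $\|Z\bG Q\|^2\le2\D/\sigma$ and $\sigma^2\|Z\bG Z\|^2\le8\D/\sigma$. By \eqref{eq:QZ},
\begin{equation}\label{eq:speed}
 \|\dot Q\|_2+\sigma\|\dot Z\|_2\le C\sqrt{\D/\sigma}.
\end{equation}
Differentiating $\bN=QHQ$ gives
\[
 \dot\bN=Q\dot HQ-(Z\bG Q)\bN-\bN(Q\bG Z)-Q\bG ZHQ-QHZ\bG Q .
\]
Each of the last two products is a sum of rank-one matrices indexed by the nonzero $y_j$. Its norm is at most $\sum_{y_j\ne0}z_j\sum_{y_k=0}|H_{jk}|^2\le\D$. Therefore
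\begin{equation}\label{eq:Ndot}
 \|\dot\bN\|_2\le\|\dot H\|_2+C\nu\sqrt{\D/\sigma}+2\D .
\end{equation}

\emph{Summation.}
Let $x=\int_\I\nu^2/\sigma\,dt$. Insert \eqref{eq:Hbounds} and \eqref{eq:D}--\eqref{eq:Ndot} into \eqref{eq:weighted}. With $L\ell\le1$ and the Cauchy--Schwarz inequality, we get
\[
 x\le C\Lambda^2\Bigl(\Lambda^2\mu/\ell+\sqrt{x\,\Lambda^2\mu/\ell}\Bigr),
 \qquad\text{so}\qquad x\le C\Lambda^6\mu/\ell .
\]
It follows that
\[
 \int_\I\|N\|\,dt\le\sqrt{q\,x\,s\,\ell}\le C\Lambda^{7/2}\sqrt{s\mu},
\]
and this bound no longer involves $\ell$. Summing over the intervals gives
\[
 e_\J\le\frac\mu4+Cp^3\Lambda^{11/2}\sqrt{s\mu}\le\frac\mu2+Cp^6\Lambda^{11}s .
\]
Since $\mu=e_\J+s+\eta$, this proves \eqref{eq:local}.

If $F$ is of analytic type and $\tau\le1/(2L)$, take $p=\lceil4\Lambda\rceil$. Then $\eta\le p2^{-p-1}R\le\sigma_*\le s$, which gives \eqref{eq:local-analytic}.
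\end{proof}

\section{The global error}\label{sec:global}

Summing the local estimate gives the main result.

\begin{theorem}\label{thm:global}
Under the standing assumptions, the following holds for every regular $Y_0$, and hence with probability at least $1-\theta$. The solution of \eqref{eq:dlra} exists on $[0,T]$. With $s:=\max_{[0,T]}\sigma_r(Y)$ and $K=Cp^6\Lambda^{11}$,
\begin{equation}\label{eq:global}
 \max_{[0,T]}\|Y-A\|\le e^{\gamma T}\Bigl(\delta+2LTKs+4TM_p^{\frac1{p+1}}(Ks)^{\frac p{p+1}}\Bigr).
\end{equation}
If $F$ is of analytic type, in particular if it is linear and autonomous, then
\begin{equation}\label{eq:global-analytic}
 \max_{[0,T]}\|Y-A\|\le e^{\gamma T}\bigl(\delta+C\Lambda^{18}s\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The one-sided Lipschitz condition gives
\[
 \tfrac12\tfrac d{dt}\|Y-A\|^2\le\gamma\|Y-A\|^2+\|N\|\,\|Y-A\| .
\]
The error is therefore at most $e^{\gamma T}(\delta+\int_0^T\|N\|\,dt)$. For $\tau\le1/L\le T$, split $[0,T]$ into at most $2T/\tau$ intervals of length at most $\tau$. By \eqref{eq:local},
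\[
 \int_0^T\|N\|\,dt\le2T\Bigl(\frac{Ks}\tau+M_p\tau^p\Bigr).
\]
The choice $\tau=\min\{1/L,(Ks/M_p)^{1/(p+1)}\}$ proves \eqref{eq:global}. For \eqref{eq:global-analytic}, use \eqref{eq:local-analytic} with $\tau=1/(2L)$, and note that $LT\le\Lambda$.
\end{proof}

Only $\gamma$ enters exponentially. The Lipschitz constant $L$, which is large for discretized differential operators, enters polynomially. In the opposite direction, Weyl's inequality gives $\sigma_r(Y)\le\sigma_r(A)+\|Y-A\|$. Thus $s$ is small whenever the error and $\sigma_r(A)$ are both small.

We now turn to the $K$-$L$ Runge--Kutta methods of \cite{ZH26}. Given $Y_k$ with row basis $V_k$ and an increment $\Delta A$, a $K$-$L$ step returns $\widehat U\widehat U^*(Y_k+\Delta A)$, where $\widehat U$ is an orthonormal basis of the range of $(Y_k+\Delta A)V_k$. The methods apply this step to every stage increment, and to the final increment, of an explicit Runge--Kutta scheme.

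\begin{corollary}\label{cor:kl}
Let $Y_0$ be regular, and let $Y_k$ be computed from $Y_0$ by a $K$-$L$ Runge--Kutta method whose weights sum to one. As $h\to0$,
\[
 \max_k\sigma_r(Y_k)\to s,\qquad \max_k\|Y_k-A(t_k)\|\to\max_{[0,T]}\|Y-A\| .
\]
In particular, the limiting error obeys the bounds of Theorem~\ref{thm:global}.
\end{corollary}

\begin{proof}
A $K$-$L$ step returns
\[
 Y_k+\Delta A-(I-\widehat U\widehat U^*)\Delta A(I-V_kV_k^*).
\]
Uniformly for $Y_k$ in a compact subset of $\M$, this equals $Y_k+P_r(Y_k)\Delta A+O(\|\Delta A\|^2)$. The stages are therefore $Y_k+O(h)$, and
\[
 Y_{k+1}=Y_k+hP_r(Y_k)F(t_k,Y_k)+O(h^2).
\]
The field $P_rF$ is Lipschitz near the compact trajectory of $Y$ in $\M$. The standard convergence theorem for one-step methods gives $\max_k\|Y_k-Y(t_k)\|\to0$.
\end{proof}

\section{A priori error bounds}\label{sec:apriori}

To obtain a priori bounds we must control $\sigma_r(Y)$. Let $\Pi(t)$ be a $C^1$ family of orthogonal projectors on $\K^m$ of rank less than $r$, and let $\Pi^\perp=I-\Pi$. Since $NY^*=0$, the normal component drops out of the evolution of $\|\Pi^\perp Y\|$:
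\begin{equation}\label{eq:tail}
 \sigma_r(Y)\le\|\Pi^\perp Y\|,\qquad
 \frac12\frac d{dt}\|\Pi^\perp Y\|^2=\bigl\langle\Pi^\perp Y,\;F(t,Y)-\dot\Pi Y\bigr\rangle .
\end{equation}

\subsection{Comparison with a low-rank curve}

Consider a curve $X=U_X\Sigma V_X^*$ in $\B$ with $C^1$ factors. Here $U_X$ and $V_X$ have $k<r$ orthonormal columns, and $\Sigma$ is real and diagonal. We assume that there are a number $b\ge1$ and a set $\mathcal Z\subset[0,T]$ of at most $b$ points such that, for $t\notin\mathcal Z$,
\begin{equation}\label{eq:curve}
 \|\dot U_X\|_2+\|\dot V_X\|_2\le\frac bT,\qquad
 |\dot\Sigma_{jj}|\le b\Bigl(\frac1T+\sum_{z\in\mathcal Z}\frac1{|t-z|}\Bigr)|\Sigma_{jj}| .
\end{equation}
The rank of $X$ may change at the points of $\mathcal Z$. The number $b$ is unaffected if the $\Sigma_{jj}$ are multiplied by arbitrarily small constants.

Every real-analytic curve of rank less than $r$ has this form for some $b$. Indeed, Rellich's theorem \cite[Chapter~II, \S6]{K95} gives analytic orthonormal eigenvectors $u_j$ of $XX^*$. The eigenvalues are analytic and nonnegative, so they have analytic square roots $\Sigma_{jj}$. Discard those that vanish identically. The remaining vectors $X^*u_j/\Sigma_{jj}$ are bounded, hence analytic, and each $\Sigma_{jj}$ has finitely many zeros of finite order.

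\begin{theorem}\label{thm:apriori}
Let $F$ be of analytic type, let $Y_0$ be regular, and let $X$ satisfy \eqref{eq:curve}. Then
\begin{equation}\label{eq:apriori}
 \max_{[0,T]}\|Y-X\|\le e^{LT}(b\Lambda)^{Cb^2}
 \Bigl(\|Y_0-X(0)\|+\int_0^T\|\dot X-F(t,X)\|\,dt\Bigr).
\end{equation}
In particular, let $F$ be real analytic, let $A(t)$ have rank less than $r$ on $[0,T]$, and take $Y_*=A(0)$ and $\rho\le1$. With probability at least $1-\theta$,
\[
 \max_{[0,T]}\|Y-A\|\le C'\rho\,\Bigl(\log\frac2{\rho\theta}\Bigr)^{C'},
\]
where $C'$ does not depend on $\rho$ or $\theta$.
\end{theorem}

\begin{proof}
Put $e=\|Y-X\|$, $\zeta=\|\dot X-F(t,X)\|$, and $\eta=\int_0^T\zeta\,dt$. Let $\mathcal N$ be the set of times within distance
\[
 \eps:=\frac{c}{b\Lambda^{17}(L+b/T)}
\]
of $\mathcal Z$. It has at most $b$ components, each of length at most $2b\eps$.

\emph{Near a change of rank.}
Let $\J$ be a component of $\mathcal N$ with left endpoint $t_0$, and let $\Pi=U_XU_X^*$. Differentiating $\Pi^\perp X=0$ gives $\Pi^\perp(\dot X-\dot\Pi X)=0$. We may thus subtract $\dot X-\dot\Pi X$ in the second factor of the inner product in \eqref{eq:tail}. This yields
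\[
 \max_\J\sigma_r(Y)\le e(t_0)+\eta+(L+2b/T)\,|\J|\max_\J e .
\]
The differential equation for $Y-X$ and \eqref{eq:local-analytic} give
\[
 \max_\J e\le e(t_0)+\eta+L|\J|\max_\J e+C\Lambda^{17}\max_\J\sigma_r(Y).
\]
For small $c$, the terms containing $\max_\J e$ can be absorbed. Hence $\max_\J e\le C\Lambda^{17}(e(t_0)+\eta)$.

\emph{Away from $\mathcal Z$.}
Let $\Xi$ be diagonal with $\Xi_{jj}=\dot\Sigma_{jj}/\Sigma_{jj}$, where $0/0=0$. Then
\[
 \dot X=\Omega X+X\Gamma,\qquad \Omega=(\dot U_X+U_X\Xi)U_X^*,\qquad \Gamma=V_X\dot V_X^* .
\]
Since $\Omega Y+Y\Gamma$ is tangent at $Y$,
\[
 \dot Y-\dot X=P_r(Y)\bigl(F(t,Y)-\dot X\bigr)+(I-P_r(Y))\bigl(\Omega(Y-X)+(Y-X)\Gamma\bigr).
\]
Thus $\dot e\le(L+\|\Omega\|_2+\|\Gamma\|_2)e+\zeta$ almost everywhere. By \eqref{eq:curve}, the integral of $\|\Omega\|_2+\|\Gamma\|_2$ over $[0,T]\setminus\mathcal N$ is at most $2b+2b^2\log(T/\eps)\le Cb^2\log(b\Lambda)$.

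Gronwall's inequality on $[0,T]\setminus\mathcal N$, combined with the estimate on each component of $\mathcal N$, proves \eqref{eq:apriori}. For the last assertion, take $X=A$, and choose $R$ and $L$ as for $\rho=1$.
\end{proof}

\subsection{Approximation of a given matrix function}

For the original problem of Koch and Lubich \cite{KL07}, in which $F(t,X)=\dot A(t)$, we obtain a comparison with the best approximation error.

\begin{corollary}\label{cor:best}
Let $A$ be real analytic on $[0,T]$, let $F=\dot A$, and choose $L$ so that $F$ is of analytic type. Let $E_k$ be the maximum over $t$ of the best rank-$k$ approximation error of $A(t)$. There are $C_A>0$ and $\chi>1$, depending only on $A$, such that for every regular $Y_0$ and all $k,l\ge1$ with $k(l+1)<r$,
\[
 \max_{[0,T]}\|Y-A\|\le C\Lambda^{18}\bigl(\delta+l^3E_k+C_A\chi^{-l}\bigr).
\]
\end{corollary}

\begin{proof}
Let $A_l$ interpolate $A$ at $l+1$ Chebyshev points. Then $\|A-A_l\|+T\|\dot A-\dot A_l\|\le C_A\chi^{-l}$, and the Lebesgue constant is at most $Cl$ \cite{T13}. Let $\Pi$ project onto the sum of the column spaces of best rank-$k$ approximations of $A$ at these points. Its rank is less than $r$, and $\|\Pi^\perp A_l\|\le ClE_k$. Markov's inequality for polynomials gives $T\|\Pi^\perp\dot A_l\|\le Cl^3E_k$. By \eqref{eq:tail},
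\[
 s\le\delta+\|\Pi^\perp A(0)\|+\int_0^T\|\Pi^\perp\dot A\|\,dt
 \le\delta+Cl^3E_k+2C_A\chi^{-l}.
\]
Now apply \eqref{eq:global-analytic} with $\gamma=0$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Example \eqref{eq:bad} shows that some initial values must be excluded in Theorem~\ref{thm:global}. The next example holds on a whole ball of initial values. It suppresses the instability by a fast rotation, as in Kapitza's pendulum.

\begin{proposition}\label{prop:sharp}
Let $\K=\R$, $m=n\ge3$, $r=2$, $p\ge1$, and $0<s_0\le1$. There is a problem with
\[
 T=L=1,\qquad \gamma=0,\qquad M_p=\sqrt2,\qquad R\le C\sqrt n,\qquad \rho=c\,s_0^{\frac{p+2}{p+1}},
\]
and $A(0)=Y_*$, such that for every $Y_0\in\U$,
\[
 \max_{[0,1]}\sigma_2(Y)\le2s_0,\qquad
 \|Y(1)-A(1)\|\ge\tfrac18\sqrt{n-2}\;s_0^{\frac p{p+1}} .
\]
\end{proposition}

\begin{proof}
Let $J=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and $\omega=s_0^{-1/(p+1)}$, and set
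\[
 F^0(t)=\diag\bigl(Je^{tJ},\tfrac14I_{n-2}\bigr),\qquad
 F(t,X)=s_0\omega F^0(\omega t),\qquad Y_*=s_0\diag(I_2,0).
\]
The stated constants are admissible, since $F$ does not depend on $X$ and has constant norm. Divide $Y$ by $s_0$ and multiply time by $\omega$. This gives the projected equation for $F^0$ on $[0,\omega]$, which has the solution $\diag(e^{tJ},0)$. Near this solution, use the coordinates $\xi=(S-e^{tJ},x,y)$ of
\[
 \begin{pmatrix}S&y^\top\\x&xS^{-1}y^\top\end{pmatrix}.
\]
Along this solution $Z\bG Q=0$. By Lemma~\ref{lem:diff} and \eqref{eq:remainder}, the linearized equations leave the first component of $\xi$ constant and read
\[
 \dot x=\tfrac14ye^{tJ},\qquad \dot y=\tfrac14xe^{-tJ}.
\]
With $\hat x=xe^{-tJ/2}$ and $\hat y=ye^{tJ/2}$, they become
\[
 \dot{\hat x}=\tfrac14\hat y-\tfrac12\hat xJ,\qquad
 \dot{\hat y}=\tfrac14\hat x+\tfrac12\hat yJ .
\]
Both $\hat x$ and $\hat y$ therefore solve $\ddot z=-\frac3{16}z$. The linearized evolution between any two times is thus bounded by an absolute constant.

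For $\|\xi\|\le\frac12$, the projectors onto the column and row spaces have first and second derivatives bounded independently of $n$. Since $\|F^0\|_2=1$, the nonlinear remainder is at most $C\|\xi\|^2$. If $\|\xi(0)\|\le c/\omega$ with $c$ small, Duhamel's formula and a continuity argument give $\|\xi\|\le Cc/\omega\le\frac14$ on $[0,\omega]$.

In the original variables, $\sigma_2(Y)\le2s_0$, and the lower right block of $Y(1)$ has norm at most $s_0/8$. The corresponding block of $A(1)$ is $\frac14s_0\omega I_{n-2}$. The claim follows.
\end{proof}

In this family $\delta\le s_0$, and $\Lambda$ grows only logarithmically in $1/s_0$. The exponent $p/(p+1)$ in \eqref{eq:global} therefore cannot be increased. Taking $n$ of the order of a small power of $1/s_0$ shows that $K$ cannot be polylogarithmic in the dimension.

\section{Conclusion}\label{sec:conclusion}

For all initial values outside a set of very small volume, the normal component along a solution of \eqref{eq:dlra} is bounded in terms of the smallest retained singular value. The smallness of the normal component, which is an assumption in \eqref{eq:robust}, thereby becomes a consequence of a quantity that every low-rank computation provides.

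Three questions remain open here. The first is the correct power of the dimension; our exponents are certainly not optimal. The second is a bound for the $K$-$L$ integrator that is uniform in the step size, which would need a substitute for Lemma~\ref{lem:liouville}. The third is the extension to tensor formats, where a normal component need not produce a linear instability.

\appendix
\section{Construction of the partition}\label{app:partition}

We prove Lemma~\ref{lem:partition} by the Blaschke-product argument used for Bernstein-type inequalities for rational functions \cite{BE95}.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $k=pq$, and extend $\mathbf W$ to a polynomial in $z\in\mathbb C$. The polynomial $\det(I+\ii\mathbf W(z)/\mu)$ has at most $k$ zeros $z_j$, counted with multiplicity. None of them is real, and $\|\Theta_W\|_2\le1$ on $\R$.

\emph{Derivative bounds.}
The rational matrix function
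\[
 \Theta_W(z)\prod_{\operatorname{Im}z_j>0}\frac{z-z_j}{z-\bar z_j}
\]
has no poles in the closed upper half-plane. It is bounded by one on $\R$, hence also at infinity. By the maximum principle, it is bounded by one in the whole upper half-plane. The same argument applies to the lower half-plane.

Let $t\in\R$ and $0<\vartheta\le\min_j|t-z_j|$. For $|z-t|\le\vartheta/(4k)$, we have
\[
 \frac{|z-\bar z_j|}{|z-z_j|}\le\frac{1+1/(4k)}{1-1/(4k)}\le1+\frac2{3k}.
\]
Thus $\|\Theta_W(z)\|_2\le e^{2/3}<2$ on this disc. Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
 \|\dot\Theta_W(t)\|_2\le8k/\vartheta,\qquad \|\ddot\Theta_W(t)\|_2\le(8k/\vartheta)^2 .
\end{equation}

\emph{The partition.}
Let $l_*\ge0$ be the least integer with $2^{l_*}\eps\ge\tau$. Cut the given interval at all points $\operatorname{Re}z_j\pm2^l\eps$ with $0\le l\le l_*$. This produces at most $1+2k(l_*+1)$ pieces. The pieces that lie within distance $\eps$ of some $\operatorname{Re}z_j$ have total length at most $2k\eps$ and form the exceptional set.

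For every other piece, its length $\vartheta$ is at most its distance from each $\operatorname{Re}z_j$. Hence \eqref{eq:cauchy} holds on it. Dividing each such piece into $8k$ equal intervals completes the proof.
\end{proof}

\end{document}
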